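# Optimal one-loop bounds on the $U(1)$ coupling in the dark sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the dark fine structure constant $\alpha_d$ can be if a $U(1)_d$ sector is to stay perturbative between scales $q_0$ and $q^*$. We work at one loop and allow any number of integer-charged or neutral fields, with arbitrary Yukawa and quartic couplings. For scalar dark matter with a dark Higgs boson, we show that $\alpha_d\ln(q^*/q_0)\le\pi$ if the dark sector is light. This is three times stronger than the known model-independent bound, and an explicit model attains it. For an arbitrary mass spectrum the constant becomes 4.75, within 11% of the best possible value. For fermionic dark matter we show that the optimal constant is $6\pi/5$: one neutral fermion removes the stronger limits derived from the Higgs quartic. The common benchmark $\alpha_d=0.5$ requires an additional dark fermion below roughly $130\,q_0$, for either spin of dark matter.

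---

A sub-GeV dark photon $\gamma_d$, coupled to the Standard Model through a small kinetic mixing $\varepsilon$ [1], is a leading candidate for the mediator of light thermal dark matter and a main target of fixed target experiments [2]. The relic density fixes the product $\varepsilon^2\alpha_d$, where $\alpha_d=g^2/(4\pi)$ and $g$ is the $U(1)_d$ coupling. The largest consistent $\alpha_d$ therefore sets the smallest $\varepsilon$ that those experiments need to reach.

Davoudiasl and Marciano [3] argued that $\alpha_d$ should remain perturbative from $q_0\sim m_{\gamma_d}$ up to $q^*\gtrsim100$ GeV. For $n_F$ Dirac fermions and $n_S$ complex scalars of unit charge, the one-loop Landau pole gives their bound

$$
A\equiv\alpha_d(q_0)\ln\frac{q^*}{q_0}\le\frac{6\pi}{4n_F+n_S}.\tag{1}
$$

With a dark Higgs boson, the right side is $6\pi/5$ for fermionic dark matter and $3\pi$ for scalar dark matter. These limits continue to hold if more fields are added. Higher-loop gauge running was examined in Refs. [3, 4].

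Darmé, Rao and Roszkowski [5] noted that the dark Higgs quartic can become strong first. Reilly and Toro [6] analyzed this effect at one loop in four benchmark models and obtained limits stronger than Eq. (1). They also observed that new fields can postpone the quartic pole, and argued that this entails charged matter, which lowers the gauge pole. Their limits thus depend on the field content, and they leave open the largest $\alpha_d$ that any dark sector can support.

Here we turn that trade-off into a bound on all sectors at once. Suppose the light fields include $n=1$, 2 or 3 complex scalars of unit charge. If no charged fermion has a mass between $q_0$ and $q^*$, we find

$$
A\le\frac{6\pi}{4+n},\tag{2}
$$

and we construct models in which equality holds. This improves Eq. (1) at $n_F=0$ by factors of 5, 3 and 7/3. With no condition on the masses of the other fields, we find

$$
A\le 6.11,\quad 4.75,\quad 3.88\qquad(n=1,2,3),\tag{3}
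$$

and we construct models with $A=5.14$, 4.28 and 3.22. We also obtain the exact limit for the minimal scalar models, which is stronger than that given by the equations of Ref. [6], and the optimal limit for fermionic dark matter.

Our assumptions are as follows. The dark sector is renormalizable and anomaly free, and $U(1)_d$ remains an Abelian gauge factor up to $q^*$. Charges are integers unless stated otherwise, and dark matter has unit charge. The dark matter and the dark Higgs are light, meaning that they contribute to the running from $q_0$ upward. Other gauge groups are allowed if they do not act on the dark Higgs or on the $n$ scalars, and kinetic mixing is neglected in the running. The quartic potential is non-negative at $q_0$. We use one-loop running with tree-level matching, and require only that all couplings be finite for $q<q^*$. A stricter definition of perturbativity strengthens every upper bound.

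Write all scalars as real fields $\varphi_i$ with quartic potential $V(\varphi)$. Write the Yukawa terms of the Weyl fermions as $-\frac12\psi^TM\psi+{\rm h.c.}$, with $M=Y_i\varphi_i$. With $t=\ln(q/q_0)/(16\pi^2)$, the general one-loop equations are [7]

$$
\frac{dg^2}{dt}=2bg^4,\qquad b=\frac23\sum_fQ_f^2+\frac13\sum_sQ_s^2,\tag{4}
$$

$$
\frac{dV}{dt}=\frac12{\rm tr}(V'')^2+\frac32{\rm tr}M_V^4-{\rm tr}(M^\dagger M)^2+\gamma_{ij}\varphi_j\partial_iV,\tag{5}
$$

$$
\frac{dY_i}{dt}=\frac12\left(Y_jY_j^\dagger Y_i+Y_iY_j^\dagger Y_j\right)+2Y_jY_i^\dagger Y_j+Y_j\,{\rm Re\,tr}(Y_j^\dagger Y_i)-3\{C_F,Y_i\}.\tag{6}
$$

The sums in Eq. (4) run over Weyl fermions and complex scalars. The matrix $V''$ is the Hessian of $V$, and $M_V^2$ is the field-dependent vector mass matrix. We have defined $\gamma_{ij}={\rm Re\,tr}(Y_i^\dagger Y_j)-3(C_S)_{ij}$. The Casimirs $C_{S,F}$ include the gauge couplings, and equal $g^2Q^2$ on a field charged only under $U(1)_d$.

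We first bound the range over which $n$ unit-charge scalars $\Phi_a$ can remain free of Yukawa couplings. Their potential need not have any flavor symmetry, and they may interact with any number of other scalars. Set all other fields to zero and define

$$
\lambda=\langle V\rangle ,
$$

the average over the sphere $\Phi^\dagger\Phi=\varphi^2/2=1$. Similar projections onto the symmetric coupling have been used to bound fixed points in $4-\epsilon$ dimensions [8].

On this sphere $M=0$, so the last three terms of Eq. (5) add up to $6g^4-12g^2V$. For the first term, let $H$ be the $2n\times2n$ block of $V''$ along the $\Phi_a$, and let $H_{rr}$ be its radial entry. Dropping squares of matrix elements and applying the Cauchy–Schwarz inequality to the tangential diagonal entries gives

$$
{\rm tr}(V'')^2\ge H_{rr}^2+\frac{({\rm tr}H-H_{rr})^2}{2n-1}.
$$

Since $V$ is homogeneous of degree four, $H_{rr}=6V$ and ${\rm tr}H=(4n+4)V+\frac12\nabla_\Omega^2V$. The angular Laplacian $\nabla_\Omega^2V$ averages to zero. Using $\langle X^2\rangle\ge\langle X\rangle^2$, we obtain $\langle{\rm tr}(V'')^2\rangle\ge[36+4(2n-1)]\lambda^2$. Hence

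$$
\frac{d\lambda}{dt}\ge a\lambda^2-12g^2\lambda+6g^4,\qquad a=16+4n.\tag{7}
$$

Equality holds for $V=\lambda(\Phi^\dagger\Phi)^2$, for which Eq. (7) is the familiar equation of scalar electrodynamics [9].

Thresholds cannot undo this growth. Heavy scalars $S$, with a positive mass-squared matrix $\mathcal M$, affect the light quartic at tree level only through terms $S^Tj(\varphi)$ with $j$ quadratic. Integrating them out gives [10]

$$
V_{\rm below}(\varphi)=V_{\rm above}(\varphi,S=0)-\tfrac12\,j^T\mathcal M^{-1}j .
$$

Thus $\lambda$ can only jump upward as $q$ increases. Fermion thresholds leave it unchanged.

To integrate Eq. (7), first take $b$ constant. The ratio $x=\lambda/g^2$ obeys $dx/dt\ge g^2p(x)$, where

$$
p(x)=ax^2-Bx+6,\qquad B=12+2b .
$$

In every case needed below, $\Delta^2=24a-B^2$ is positive. Then $p>0$, and we define

$$
J(x)=\int_0^x\frac{dx'}{p(x')}=\frac2\Delta\left[\arctan\frac{2ax-B}{\Delta}+\arctan\frac B\Delta\right].\tag{8}
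$$

We have $dJ/dt\ge g^2$, $d\ln g^2/dt=2bg^2$ and $x(q_0)\ge0$. As long as the couplings are finite, it follows that

$$
\alpha_d(q)/\alpha_d(q_0)\le e^{2bJ(\infty)}.\tag{9}
$$

Equation (4) gives $\alpha_d(q_0)/\alpha_d(q)=1-(b/2\pi)\,\alpha_d(q_0)\ln(q/q_0)$. If the $\Phi_a$ have no Yukawa couplings up to a scale $q_1$, we therefore get

$$
A_1\equiv\alpha_d(q_0)\ln\frac{q_1}{q_0}\le F_n(b)\equiv\frac{2\pi}{b}\left[1-e^{-2bJ(\infty)}\right].\tag{10}
$$

Now suppose that $b$ is only a lower bound on the coefficient in Eq. (4), which may change at thresholds. A separate argument is needed, because a larger $g$ slows the growth of $\lambda$ when $\lambda>g^2$. Let $\tilde g$ run with the constant coefficient $b$, starting from $\tilde g(q_0)=g(q_0)$. Then $\tilde g\le g$, and Eq. (7) implies

$$
\frac{d\lambda}{dt}\ge(a-6)\lambda^2+6(g^2-\lambda)^2\ge(a-6)\lambda^2+6\,[\max(\tilde g^2-\lambda,0)]^2 .
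$$

Repeat the integration with $x=\lambda/\tilde g^2$. The function $p$ is unchanged for $x\le1$, and is replaced by $(a-6)x^2-2bx$ for $x\ge1$. For $2b<a-6$, the range $x\ge1$ contributes $-(2b)^{-1}\ln[1-2b/(a-6)]$ to the integral. The result is

$$
A_1\le\tilde F_n(b)\equiv\frac{2\pi}{b}\left[1-\left(1-\frac{2b}{a-6}\right)e^{-2bJ(1)}\right].\tag{11}
$$

Table I lists the values that we will use. For scalars of charge $Q$, the same bounds hold with $A_1\to Q^2A_1$ and $b\to b/Q^2$.

**Table I.** Values of Eqs. (8), (10) and (11).

| $n$ | $b$ | $J(1)$ | $J(\infty)$ | $F_n(b)$ | $\tilde F_n(b)$ |
|---|---|---|---|---|---|
| 1 | 1/3 | 0.1799 | 0.2447 | 2.837 | 2.927 |
| 2 | 2/3 | 0.1641 | 0.2165 | 2.363 | 2.413 |
| 3 | 1 | 0.1524 | 0.1963 | 2.040 | 2.072 |
| 1 | 2/3 | 0.1895 | 0.2560 | 2.725 | 2.802 |
| 1 | 5/3 | 0.2276 | 0.2998 | 2.382 | 2.425 |

Equation (10) settles the minimal scalar models. For one dark matter scalar and one Higgs of unit charge, every potential gives $A\le F_2(2/3)=2.36$. The $U(2)$-symmetric potential approaches this value as $\lambda(q_0)\to0$, so the limit is optimal. Evolving the Higgs self-coupling alone, as in Ref. [6], gives $F_1(2/3)=2.73$. The difference is due to the mixed quartic, which gauge loops necessarily generate. At $\alpha_d=0.2$ it lowers the highest possible pole by a factor of 6. With two dark matter scalars, the optimal limit is $F_3(1)=2.04$.

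We next allow arbitrary additional fields. Above $q_0$, only fermions that are vector-like under $U(1)_d$ can decouple, so the active fermions satisfy $\sum_fQ_f^3=0$ at every scale. Choose an active fermion with the largest absolute charge, $Q_{\max}$. The fermions with charges of the opposite sign must have $\sum|Q_f|^3\ge Q_{\max}^3$, and hence $\sum Q_f^2\ge Q_{\max}^2$. The fermionic part of $b$ therefore obeys

$$
b_F\ge\tfrac43\,Q_{\max}^2.\tag{12}
$$

If $b\ge b_0$ below $q_1$ and $b\ge b_1>b_0$ above it, finiteness of $g$ requires $b_0A_1+b_1(A-A_1)\le2\pi$, that is,

$$
A\le\frac{2\pi}{b_1}+\left(1-\frac{b_0}{b_1}\right)A_1.\tag{13}
$$

Let $q_1$ be the mass of the lightest charged fermion. Set $q_1=q_0$ if that fermion is light, and $q_1=q^*$ if there is none below $q^*$. Below $q_1$, charge conservation forbids Yukawa couplings of the $\Phi_a$, so $A_1\le\tilde F_n(n/3)$. By Eq. (12), we may take $b_0=n/3$ and $b_1=(4+n)/3$. Thus

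$$
A\le\frac{6\pi+4\tilde F_n(n/3)}{4+n},\tag{14}
$$

which is Eq. (3). If $q_1=q_0$, then $A_1=0$ and Eq. (13) is Eq. (2). If $q_1=q^*$, then $A=A_1$ is at most 2.93, 2.41 and 2.07 for $n=1,2,3$. These numbers lie below the right side of Eq. (2), which equals 3.77, 3.14 and 2.69. This proves Eqs. (2) and (3).

The case $n=2$ describes scalar dark matter with a unit-charge Higgs. A Higgs of charge $Q\ge2$ gives a stronger limit. Equation (11), applied to the Higgs alone, yields $A_1\le\tilde F_1(1/3)/4$. Equation (13), with $b_0=5/3$ and $b_1=3$, then gives $A\le2.42$ for any spectrum. The bounds $\pi$ and 4.75 hence hold for every integer Higgs charge.

The same steps cover two further cases:

- **Fractional charges for the additional fields.** A Yukawa coupling of $\Phi_a$ still needs a fermion with $|Q_f|\ge1/2$. Let $q_1$ be the mass of the lightest such fermion, so that $b_1=(n+1)/3$. The right side of Eq. (2) becomes $6\pi/(n+1)$, and the constants in Eq. (3) become 10.9, 7.09 and 5.23. All of these improve on Eq. (1) at $n_F=0$.
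- **Pseudo-Dirac dark matter with a charge-2 Higgs.** As in Ref. [6], neglect the small Yukawa couplings that split the two states. They remain zero because Eq. (6) is homogeneous in $Y_i$. Any other Yukawa coupling of the Higgs needs new charged fermions. These are anomaly free among themselves, and so raise $b$ from at least $8/3$ to at least 4. With $A_1\le\tilde F_1(2/3)/4$, Eq. (13) gives $A\le1.80$ for every completion. The gauge pole alone gives $3\pi/4=2.36$.

To show that Eq. (2) is optimal, we need models whose Yukawa and quartic couplings stay finite, with $\lambda>0$, all the way to the gauge pole. We use fixed flows, along which all couplings keep constant ratios [11]. Take $n$ scalars with $V=\lambda(\Phi^\dagger\Phi)^2$, $n_F$ Dirac fermions of unit charge, and $n$ neutral Weyl fermions $N_a$. Let $\chi$ and $\chi'$, of charges $+1$ and $-1$, be the Weyl components of one Dirac fermion, and add

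$$
\mathcal L_{\rm I}=-y\,\Phi_a^*\chi N_a+{\rm h.c.}\tag{15}
$$

The global $U(n)$ and chiral symmetries prevent any other dimensionless coupling from being generated. Equations (5) and (6) reduce to

$$
\frac{dy^2}{dt}=y^2\left[(n+3)y^2-6g^2\right],\qquad
\frac{d\lambda}{dt}=a\lambda^2-12g^2\lambda+6g^4+4y^2\lambda-2y^4 .
$$

With $b=(4n_F+n)/3$, the ratios $r=y^2/g^2$ and $x=\lambda/g^2$ are constant if

$$
r=\frac{6+2b}{n+3},\qquad ax^2-(12+2b-4r)x+6-2r^2=0.\tag{16}
$$

For $2n\le5n_F+1$ we have $r\ge(26n+82)/(15n+45)>26/15>\sqrt3$. The constant term of the quadratic is then negative, so there is a positive root $x_+$. On this flow, $y^2$ and $\lambda$ are positive multiples of $g^2$, and $A=2\pi/b$.

For $n_F=1$ and $n=1,2,3$, the solutions are

$$
(r,x_+)=\left(\tfrac73,\tfrac23\right),\quad\left(2,\tfrac12\right),\quad\left(\tfrac{16}9,\,0.372\right).
$$

They attain Eq. (2). More generally, Eq. (1) is attained whenever $1\le n_S\le(5n_F+1)/2$.

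For $n=2$ a second model has a larger $x_+$:

$$
\mathcal L_{\rm II}=-y\left(\Phi_a^*\chi N_a+\epsilon_{ab}\Phi_a\chi'N_b\right)+{\rm h.c.}\tag{17}
$$

Here $b=2$ and $dy^2/dt=y^2(4y^2-6g^2)$, and the Yukawa terms in $d\lambda/dt$ are $8y^2\lambda-4y^4$. The fixed flow has $r=5/2$ and $24x^2+4x-19=0$, so $x_+=(\sqrt{115}-1)/12=0.810$.

Mass terms do not enter these equations. We can therefore choose scalar masses such that only $\Phi_1$ condenses, and add the fermion masses $\chi\chi'$ and $N_1N_2$. All of these terms preserve a global $U(1)$ under which $(\Phi_1,\Phi_2,\chi,\chi',N_1,N_2)$ have charges $(0,2,1,-1,-1,1)$. If $\Phi_2$ is the lightest state carrying this charge, it is stable scalar dark matter.

The same models show that Eq. (3) is close to optimal. Start with only the scalars, a symmetric potential and $\lambda(q_0)\to0$. Give the fermions a mass equal to the scale at which $x$ reaches $x_+$, and let them enter with the fixed-flow Yukawa coupling. The couplings then remain finite up to the gauge pole, and

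$$
A=2\pi\left[\frac{1-E}{b_0}+\frac{E}{b_1}\right],\qquad E=e^{-2b_0J(x_+)},\tag{18}
$$

where $J$ is evaluated at $b=b_0$. Using model I for $n=1,3$ and model II for $n=2$, we find $E=0.9089$, 0.8187 and 0.8519 for $n=1,2,3$. These give $A=5.14$, 4.28 and 3.22, as stated above.

We turn to fermionic dark matter. With a dark Higgs, Eq. (12) gives $b\ge5/3$ at all scales, so $A\le6\pi/5$. In the minimal model with a unit-charge Higgs, the quartic reduces this to $F_1(5/3)=2.38$, as follows from the equations of Ref. [6]. Model I with $n=n_F=1$ restores the full value $6\pi/5$ by adding one neutral Weyl fermion and no charged matter.

This flow accommodates each of the usual dark matter types, through mass matrices of the inverse-seesaw kind [12]. Add $m\chi\chi'$ and write $m_D=y\langle\Phi\rangle$.

- **Dirac or pseudo-Dirac.** Include a neutral fermion $N'$ without Yukawa couplings, and masses $m_NNN'+\frac12\mu N'N'$, with $m_N$ several times $m_D$. The light fermion has unit charge up to corrections of order $m_D^2/m_N^2$. Its splitting, of order $\mu m_D^2/m_N^2$, is adjustable.
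- **Majorana.** Add $\frac12m_NNN$ instead, with $m,m_N\ll m_D$. Then $\chi$ pairs with $N$, and the lightest state is almost purely $\chi'$, with mass $m^2m_N/m_D^2$. Its axial coupling approaches $g$ when it is much lighter than $\gamma_d$.

Thus $6\pi/5$ is the optimal model-independent constant for fermionic dark matter.

For numerical illustration we take $q_0=0.1$ GeV, as in Ref. [3]. Then $\ln(q^*/q_0)=6.91$ for $q^*=100$ GeV, and 46.2 for $q^*$ at the Planck mass $M_{\rm P}$. Table II compares the limits on scalar dark matter.

**Table II.** Upper limits for scalar dark matter with a dark Higgs. The minimal model contains only these two fields, both of unit charge.

| Class of dark sectors | $A$ | $\alpha_d$ ($q^*=100$ GeV) | $\alpha_d$ ($q^*=M_{\rm P}$) |
|---|---|---|---|
| Any, Ref. [3] | $3\pi$ | 1.36 | 0.204 |
| Any, Eq. (3) | 4.75 | 0.69 | 0.103 |
| Any with a light spectrum, Eq. (2) (optimal) | $\pi$ | 0.45 | 0.068 |
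| Minimal, equations of Ref. [6] | 2.73 | 0.39 | 0.059 |
| Minimal, Eq. (10) (optimal) | 2.36 | 0.34 | 0.051 |

These bounds also constrain the spectrum. Consider a Higgsed sector with $\alpha_d=0.5$ that is perturbative up to 100 GeV, so that $A=3.45$. The Higgs must have unit charge, since $Q\ge2$ gives $A\le2.42$ for scalar dark matter and $A\le3\pi/4$ for fermionic dark matter.

For scalar dark matter, Eq. (11) then requires a charged fermion below $q_0e^{2.413/0.5}\approx125\,q_0$. For fermionic dark matter, the Higgs must have a Yukawa coupling below $q_0e^{2.425/0.5}\approx128\,q_0$. The two fermions in that coupling have charges adding to $\pm1$, so either one is neutral or one has $|Q_f|\ge2$. The latter would give $b_1=17/3$ and $A\le2.82$ by Eq. (13). A neutral fermion must therefore exist. In both cases, a new dark fermion is needed below about 13 GeV, to leading-logarithmic accuracy.

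There is a related consequence for dark matter beams. Reference [3] proposed measuring the ratio $R\propto\alpha_d^2(q)$ of dark to electromagnetic scattering rates. By Eq. (9), one-loop running in the purely scalar models can raise $R$ by at most $e^{4bJ(\infty)}$ before a quartic diverges. This factor is 1.78 for one dark matter scalar and 2.19 for two, whatever the value of $\alpha_d$ or the range of $q$.

Our results are exact for the one-loop equations, the accuracy at which Eq. (1) and the limits of Ref. [6] were derived. We have not computed higher-order corrections. They can be sizable for $\alpha_d\sim0.5$, so the Planck-scale entries of Table II are the better controlled ones. We have not closed the gap between Eqs. (3) and (18), and we do not claim optimality for fractional charges or a charge-2 Higgs. Composite dark matter, and dark scalars with additional gauge charges, lie outside our assumptions.

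In summary, a light charged scalar either drives its quartic couplings to a pole within a calculable range, or has Yukawa couplings to charged fermions whose contribution to the gauge running is bounded from below. For scalar dark matter with a dark Higgs, this lowers the model-independent limit on $\alpha_d\ln(q^*/q_0)$ from $3\pi$ to the optimal value $\pi$ for light sectors. For arbitrary masses, the optimal value lies between 4.28 and 4.75. For fermionic dark matter it is $6\pi/5$, and a single neutral fermion suffices to reach it.
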